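\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Mthm}{Main Theorem}
\newtheorem*{spp}{The Second Pinching Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The second pinching problem for spacelike hypersurfaces]{The sharp second pinching theorem for spacelike hypersurfaces with constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spacelike hypersurface; constant mean curvature; second pinching problem; hyperbolic cylinder}
\subjclass[2020]{53C24; 53C42; 53C50}

\begin{abstract}
Let $M^n$, $n\ge3$, be a complete spacelike hypersurface with constant mean curvature $H\neq0$ in Minkowski or anti-de Sitter space, and let $S$ be the squared norm of its second fundamental form. Let $S_1>S_2$ be the two largest values of $S$ among the hyperbolic cylinders with mean curvature $H$. We prove that $\inf S>S_2$ forces $S\equiv S_1$. The constant is optimal, and $S$ is not assumed to be constant. In Minkowski space we also settle the borderline case: $S\ge S_2$ if and only if $M$ is a cylinder over a surface. We show that in Minkowski space the analogous pinching statement fails in every later interval.
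\end{abstract}

\maketitle

\section{Introduction}

Curvature pinching is one of the oldest ways to recognize homogeneous hypersurfaces. For closed minimal hypersurfaces of $\mathbb S^{n+1}$, the first positive constant value of the squared norm $S$ of the second fundamental form is $n$, and it characterizes the Clifford tori \cite{CDK}. The second pinching problem asks whether rigidity persists up to the next isoparametric value. It was taken up by Peng and Terng \cite{PT}, and Ding and Xin \cite{DX} proved rigidity on a part of this interval in every dimension. For complete hypersurfaces with nonzero constant mean curvature in Riemannian space forms, a gap of this kind was found by Gu, Lei and Xu \cite{GLX}.

We consider the Lorentzian form of the problem. Let $\mathbb M^{n+1}_1(c)$ be Minkowski space $\mathbb R^{n+1}_1$ if $c=0$, and anti-de Sitter space of curvature $c$ if $c<0$. Complete maximal hypersurfaces of $\mathbb R^{n+1}_1$ are hyperplanes \cite{Ca,CY}. In contrast, both spaces contain infinite-dimensional families of complete spacelike hypersurfaces with constant mean curvature $H\ne0$ \cite{Tr,CT,BSS,Tre}.

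Put $\tau=n|H|$. For $1\le k\le n-1$, let $a_k>b_k$ be the solution of
\[
a_kb_k=c,\qquad ka_k+(n-k)b_k=\tau .
\]
The \emph{hyperbolic cylinder} $C_k=\mathbb H^k(c-a_k^2)\times \mathbb M^{n-k}(c-b_k^2)$ has principal curvatures $a_k$ and $b_k$, with multiplicities $k$ and $n-k$. Here $\mathbb M^{j}(\kappa)$ is the simply connected Riemannian space form of curvature $\kappa$. On $C_k$ the function $S$ equals
\[
S_k=-nc+\frac{n\tau^2+(n-2k)\,\tau\sqrt{\tau^2-4k(n-k)c}}{2k(n-k)} .
\]
The totally umbilical hypersurfaces have $S=S_n:=\tau^2/n$, and $S_1>S_2>\dots>S_n$. For $c=0$ we have $C_k=\mathbb H^k\times\mathbb R^{n-k}$ and $S_k=\tau^2/k$.

In this setting the first pinching problem concerns the largest value. It was solved by Ishihara \cite{Is} for $H=0$, and by Ki, Kim and Nakagawa for $H\neq0$.

\begin{theorem}[{\cite[Theorems 1 and 2]{KKN}}]\label{thmA}
Let $M$ be a complete spacelike hypersurface with constant mean curvature $H\ne0$ in $\mathbb M^{n+1}_1(c)$, $c\le0$. Then $S\le S_1$. If $S\equiv S_1$, then $M$ is congruent to $C_1$.
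\end{theorem}

The next question is the following.

\begin{spp}
Let $M$ be as in Theorem \ref{thmA}, with $n\ge3$.\\
(i) If $S$ is constant and $S\ge S_2$, is $S$ equal to $S_1$ or $S_2$?\\
(ii) If $\inf S>S_2$, is $S\equiv S_1$?
\end{spp}

The closest earlier work that we know is in low dimension or under an algebraic hypothesis. Aiyama \cite{Ai} studied surfaces. Aiyama and Cheng \cite{AC} studied three-dimensional hypersurfaces with constant scalar curvature, which is the case $n=3$ of (i). In higher dimension, the cylinders have been characterized among hypersurfaces with two uniformly separated principal curvatures; see \cite{Nie} and the references there. In Minkowski space there is also the following splitting theorem of Choi and Treibergs.

\begin{theorem}[{\cite[Theorem 3.1]{CT}}]\label{thmB}
A complete spacelike hypersurface with constant mean curvature $H>0$ in $\mathbb R^{n+1}_1$ is congruent to $M'\times\mathbb R^{n-k}$ for some $1\le k\le n$, where $M'\subset\mathbb R^{k+1}_1$ has positive definite second fundamental form.
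\end{theorem}

We answer both questions in every dimension. In Minkowski space we obtain a classification on the whole closed interval $[S_2,S_1]$.

\begin{Mthm}
Let $M^n$, $n\ge3$, be a complete spacelike hypersurface with constant mean curvature $H\ne0$ in $\mathbb M^{n+1}_1(c)$, $c\le0$.\\
{\rm(i)} If $\inf S>S_2$, then $S\equiv S_1$ and $M$ is congruent to $C_1$.\\
{\rm(ii)} Let $c=0$. Then $S\ge S_2=\frac12n^2H^2$ everywhere if and only if $M$ is congruent to $\Sigma\times\mathbb R^{n-2}$, where $\Sigma$ is a complete spacelike surface with nonzero constant mean curvature in $\mathbb R^3_1$.
\end{Mthm}

The cylinder $C_2$ shows that (i) is optimal for all $n$, $H$ and $c$. In Minkowski space the scalar curvature of $M$ is $S-n^2H^2$, so we get the following consequence.

\begin{cor}\label{cor}
Let $M^n\subset\mathbb R^{n+1}_1$ be as in the Main Theorem. Unless $M$ is a cylinder over a surface, its scalar curvature is less than $-\frac12n^2H^2$ somewhere. If the scalar curvature is a constant not less than $-\frac12n^2H^2$, then $M$ is $\mathbb H^1\times\mathbb R^{n-1}$ or $\mathbb H^2\times\mathbb R^{n-2}$.
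\end{cor}

One may ask whether $S_{k+1}<\inf S\le\sup S\le S_k$ implies $S\equiv S_k$ for other values of $k$. In Minkowski space this holds only for $k=1$.

\begin{theorem}\label{thmC}
Let $2\le k\le n-1$, $H\neq0$ and $\eta>0$. There is a complete spacelike hypersurface with constant mean curvature $H$ in $\mathbb R^{n+1}_1$ such that
\[
S_{k+1}<\inf S\le\sup S<S_{k+1}+\eta .
\]
\end{theorem}

The proof of the Main Theorem has two ingredients. The first is a family of test functions of the largest principal curvature and the norm of the others. We choose the parameter of the family according to the infimum of the gap between these two quantities. The Codazzi equation and an elementary polynomial inequality then give the right sign to all terms in the Laplacian. The second ingredient is needed when this infimum is zero. We blow up to $\mathbb H^2\times\mathbb R^{n-2}$ and show that $(\lambda_1-\lambda_2)^2$ must decay faster than $\lambda_3+\dots+\lambda_n$ can. This contradicts the pinching.

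\section{Spacelike hypersurfaces in a Lorentzian space form}

Throughout, $M$ is a connected complete spacelike hypersurface in $\mathbb M^{n+1}_1(c)$ with $c\le0$ and $n\ge3$. We regard its second fundamental form $h$ as an endomorphism and choose its sign so that $\tr h=\tau>0$ is constant. At a given point we use an orthonormal frame $\{e_i\}$ with $h_{ij}=\lambda_i\delta_{ij}$ and $\lambda_1\ge\dots\ge\lambda_n$. The covariant derivative $h_{ijk}$ is totally symmetric. The Gauss equation and the Ricci identity give
\begin{equation}\label{ricci}
h_{iijj}-h_{jjii}=(\lambda_i-\lambda_j)(c-\lambda_i\lambda_j),
\end{equation}
and the Simons formula reads
\begin{equation}\label{simons}
\Delta h=(nc+S)h-\tau h^2-c\tau I .
\end{equation}
A simple eigenvalue $\lambda_i$ is a smooth function, with
\begin{equation}\label{eigen}
\nabla_l\lambda_i=h_{iil},\qquad
\nabla^2\lambda_i(e_l,e_l)=h_{iill}+2\sum_{j\ne i}\frac{h_{ijl}^2}{\lambda_i-\lambda_j}.
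\end{equation}

The Ricci curvature of $M$ is at least $(n-1)c-\tau^2/4$. So the Omori--Yau maximum principle \cite{Om,Yau} holds: if $F\in C^2(M)$ is bounded above, there are points $p_j$ with
\[
F(p_j)\to\sup F,\qquad |\nabla F|(p_j)\to0,\qquad \limsup\Delta F(p_j)\le0 .
\]

For $s>\tau^2/n$, the polynomial $\lambda^2-\frac{nc+s}{\tau}\lambda+c$ is negative at $\lambda=\tau/n$. Denote its roots by $b(s)<\tau/n<a(s)$, and put
\[
m(s)=\frac{\tau-nb(s)}{a(s)-b(s)} .
\]
Writing $a=a(S)$, $b=b(S)$ and $m=m(S)$, we can put \eqref{simons} in the form
\begin{equation}\label{factor}
\Delta h=-\tau(h-aI)(h-bI).
\end{equation}
The left side is trace-free, and therefore
\begin{equation}\label{norm}
|h-bI|^2=(a-b)(\tau-nb)=m(a-b)^2 .
\end{equation}

Since $a+c/a=(nc+s)/\tau$ and $c\le0$, the function $a(s)$ is strictly increasing, and $b(s)=c/a(s)$ is nondecreasing. Moreover $m=(\tau a-nc)/(a^2-c)$, so
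\[
\frac{dm}{da}=\frac{-\tau a^2+c(2na-\tau)}{(a^2-c)^2}<0 .
\]
Thus $m(s)$ is strictly decreasing. On $C_k$ we have $a=a_k$ and $b=b_k$, so $m(S_k)=k$.

\begin{lemma}\label{lower}
Suppose that $S\ge S_2$, and let $b_0=b(\inf S)$. Then $h\ge b_0I$.
\end{lemma}

\begin{proof}
Choose a smooth convex function $\varphi$ with $\varphi=0$ on $[b_0,\infty)$ and $\varphi'<0$ on $(-\infty,b_0)$. The function $F=\sum_i\varphi(\lambda_i)$ is smooth, and it is bounded by Theorem \ref{thmA}. By convexity, \eqref{factor} and $b_0\le b<a$,
\[
\Delta F\ge-\tau\sum_i\varphi'(\lambda_i)(\lambda_i-a)(\lambda_i-b)\ge\tau\sum_i|\varphi'(\lambda_i)|(\lambda_i-b_0)^2 .
\]
Along an Omori--Yau sequence the right side tends to zero, hence so does $F$. So $\sup F=0$.
\end{proof}

For the rest of this section and in the next, assume that $S\ge S_2$. Then $1\le m\le2$. Put
\[
L=\tau-nb_0>0,\qquad T=\frac{h-b_0I}{L},\qquad Q=|T|^2 .
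\]
The tensor $T$ is Codazzi, its eigenvalues satisfy $\mu_1\ge\dots\ge\mu_n\ge0$, and $\tr T=1$. The function $Q$ is an increasing affine function of $S$. By \eqref{norm},
\begin{equation}\label{infQ}
\inf Q=\frac1{m(\inf S)}\ge\frac12 .
\end{equation}
With $\theta=\tau L$, $\alpha=(b-b_0)/L\ge0$ and $\beta=(a-b_0)/L$, equation \eqref{factor} becomes
\begin{equation}\label{LapT}
\Delta T=\theta\,V(T),\qquad V(t)=(t-\alpha)(\beta-t).
\end{equation}

We shall use the four functions
\[
x=\mu_1,\qquad r=(\mu_2^2+\dots+\mu_n^2)^{1/2},\qquad \delta=x-r,\qquad \varepsilon=1-x-r .
\]
We have $x\ge Q\ge\frac12$ and $\mu_2\le r\le1-x$. Hence $\delta,\varepsilon\ge0$, and $x-\mu_j\ge\delta$ for $j\ge2$. Also
\begin{equation}\label{basic}
(1-\varepsilon)^2+\delta^2=2Q\ge1,\qquad \varepsilon\le\delta^2,\qquad x-Q=r\delta+x\varepsilon .
\end{equation}
Let $\mathcal K\subset\mathbb R^n$ be the closure of the set of vectors $\mu=(\mu_1,\dots,\mu_n)$ that occur on $M$. It is compact. All the quantities above, including $S$, $m$, $\alpha$ and $\beta$, are continuous functions on $\mathcal K$. The conditions $r=0$, $Q=1$, $\delta=1$ and $\mu=(1,0,\dots,0)$ are equivalent.

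\section{A rigidity theorem for a dominant principal curvature}

This section is devoted to the following result.

\begin{theorem}\label{key}
If $S\ge S_2$ and $\delta_*:=\inf\delta>0$, then $S\equiv S_1$.
\end{theorem}

For a real number $u$, the zero-order term in $\frac12\Delta Q-u\Delta x$ is $\theta P$, where
\[
P=\sum_i\mu_iV(\mu_i)-uV(x).
\]
We compare $P$ with the expression obtained by replacing $V(t)$ by $Qt-t^2$, namely
\[
P_0=Q^2-\sum_i\mu_i^3+ux(x-Q).
\]
For $c=0$ the two coincide. We begin with two algebraic lemmas.

\begin{lemma}\label{alg1}
Let $\mu\in\mathcal K$, $r>0$ and $u\le\frac32\delta$. If $P_0>0$ and $P\le0$, then $S=S_1$ and $\mu_2=\dots=\mu_n$.
\end{lemma}

\begin{proof}
Put $v=(Q-\frac1n)/n$ and $z=\beta-\frac1n>0$. The relation $\sum_iV(\mu_i)=0$ says that $\alpha=\frac1n-\frac vz$. It follows that
\begin{equation}\label{param}
V(t)=Qt-t^2+\zeta\Big(t-\frac1n\Big),\qquad
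\zeta=\frac2n-Q+z-\frac vz,\qquad m=\frac{nv}{v+z^2}.
\end{equation}
The conditions $\alpha\ge0$ and $m\ge1$ mean that $nv\le z\le z^*:=\sqrt{(n-1)v}$. Since $Q<1$, we have $nv<z^*$.

Keep $\mu$ and $u$ fixed and regard $z$ as a parameter. Then $\zeta$ is strictly increasing in $z$ and vanishes at $z=nv$, and $P$ is affine in $\zeta$. Hence
\[
P=(1-\vartheta)P_0+\vartheta P_1,\qquad 0\le\vartheta\le1,
\]
where $P_1$ is the value for $z=z^*$, and $\vartheta=1$ only if $m=1$.

Let $\alpha^*<\beta^*$ be the roots of $V$ for $z=z^*$. They satisfy $\beta^*+(n-1)\alpha^*=1$ and $\sum_i(\mu_i-\alpha^*)^2=(\beta^*-\alpha^*)^2$. Thus $\alpha^*<x\le\beta^*$ and
\begin{equation}\label{spread}
\sum_{j\ge2}(\mu_j-\alpha^*)^2=(\beta^*-x)(\beta^*+x-2\alpha^*)\ge2(\beta^*-x)(x-\alpha^*).
\end{equation}
We use $\sum_iV(\mu_i)=0$ for this parameter, together with $\beta^*-\mu_j\ge\delta$ for $j\ge2$, to get
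\begin{align*}
P_1&=\sum_{j\ge2}(\mu_j-\alpha^*)^2(\beta^*-\mu_j)+(\beta^*-x)(x-\alpha^*)(x-\alpha^*-u)\\
&\ge(\beta^*-x)(x-\alpha^*)(2\delta+x-\alpha^*-u)\ \ge\ (\beta^*-x)(x-\alpha^*)^2\ \ge\ 0 .
\end{align*}
So $P_0>0$ and $P\le0$ force $\vartheta=1$ and $x=\beta^*$. The first gives $S=S_1$. The second gives $\mu_2=\dots=\mu_n$, by the equality in \eqref{spread}.
\end{proof}

\begin{lemma}\label{alg2}
Let $\mu\in\mathcal K$, with $r>0$ and $\delta>0$.\\
{\rm(i)} If $u\ge x$, then $P_0>0$.\\
{\rm(ii)} If $u=\delta+\nu r$ with $0<\nu<1$, and $\omega=\nu/(2-\nu)$, then
\[
P_0\ge\frac{rQ}{1+\omega}\big(\omega\delta(1-\delta)-\varepsilon\big).
\]
\end{lemma}

\begin{proof}
In both cases write $u=\delta+\nu r=x-(1-\nu)r$. Since $\sum_i\mu_i^3\le x^3+r^3$ and $Q=x^2+r^2$,
\begin{equation}\label{P0}
P_0\ge Qr^2-r^3-(1-\nu)rx(x-Q)=r\big(\nu x(x-Q)-\varepsilon Q\big).
\end{equation}
In case (i) we have $\nu\ge1$. By \eqref{basic}, $x(x-Q)-\varepsilon Q=r(x\delta-\varepsilon r)$, and this is positive because $\varepsilon\le\delta$ and $r<x$.

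In case (ii) we have $\nu=2\omega/(1+\omega)$, so \eqref{P0} reads
\[
P_0\ge\frac r{1+\omega}\Big(\omega\big(2x(x-Q)-\varepsilon Q\big)-\varepsilon Q\Big).
\]
By \eqref{basic}, $2x(x-Q)-\varepsilon Q=\frac12\delta(1-\varepsilon^2-\delta^2)$. It remains to check that
\[
1-\varepsilon^2-\delta^2-(1-\delta)\big((1-\varepsilon)^2+\delta^2\big)\ge0\qquad\text{for }0\le\varepsilon\le1-\delta .
\]
The left side is concave in $\varepsilon$. Its values at the two endpoints are $\delta(1-\delta)^2$ and $2\delta(1-\delta)^2$.
\end{proof}

We now construct the test functions on the triangle
\[
\mathcal D=\{(x,r):\ r\ge0,\ x+r\le1,\ x-r\ge\delta_*\}.
\]

\begin{lemma}\label{test}
Suppose that $0<\delta_*<1$. There are a smooth convex function $G$ and a continuous function $u\le\frac32\delta$ on $\mathcal D$ with the following properties.\\
{\rm(a)} $G(1,0)=0$, and $G$ is strictly increasing in $r$.\\
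{\rm(b)} $\max_{\mathcal K}G>0$.\\
{\rm(c)} $P_0>0$ at every point of $\mathcal K$ where $G>0$.\\
{\rm(d)} On the part of $M$ where $r>0$, we have $\Delta G\ge\kappa P-C|\nabla G|^2$. Here $C$ is a constant and $\kappa$ is a positive continuous function on $\mathcal D\cap\{r>0\}$.
\end{lemma}

\begin{proof}
Since $\delta_*>0$, the eigenvalue $x$ is simple. So $x$ is smooth on $M$, and $r$ is smooth where it is positive. Put
\[
X=\sum_{j\ge2}T_{11j}^2=\sum_{j\ge2}(\nabla_jx)^2,\qquad
Y=\sum_{j,l\ge2}T_{1jl}^2,\qquad W=\sum_{i,j,l\ge2}T_{ijl}^2 .
\]
The symmetry of $T_{ijl}$ gives
\[
|\nabla T|^2=|\nabla x|^2+2X+3Y+W\ge3(X+Y).
\]
From \eqref{eigen}, \eqref{LapT} and $x-\mu_j\ge\delta$, we obtain for every $u>0$
\begin{equation}\label{main}
\frac12\Delta Q-u\Delta x\ge\theta P+|\nabla T|^2-\frac{2u}\delta(X+Y).
\end{equation}

\emph{Case 1: $\delta_*>\frac{27}{50}$.} Take the constant $u=\min\{1,\frac32\delta_*\}$ and
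\[
G=\tfrac12\big((x-u)^2+r^2-(1-u)^2\big)=\tfrac12Q-ux+\text{const}.
\]
Property (a) is clear, and \eqref{main} gives $\Delta G\ge\theta P$, which is (d). If $x\ge u$, then $r\le1-x$ implies $G\le0$. So (c) follows from Lemma \ref{alg2}(i).

For (b), consider a point of $\mathcal K$ with $\delta=\delta_*$. If $u=1$, then $G>0$ there because $r>0$. If $u=\frac32\delta_*<1$, then
\[
(x-u)^2+r^2\ge\tfrac12(u-\delta_*)^2=\tfrac18\delta_*^2>0.03645>0.0361>(1-u)^2 .
\]

\emph{Case 2: $\delta_*\le\frac{27}{50}$.} For $\delta_*\le\delta\le1$ define
\[
\nu(\delta)=(\delta_*+\delta_*^2+\delta_*^3)\frac{\delta_*^2}{\delta^2},\qquad
\omega=\frac\nu{2-\nu},\qquad \gamma(\delta)=\int_\delta^1\omega(s)\,ds .
\]
Then $0<\omega\le\nu\le0.99$ and $\omega'=-2\omega(1+\omega)/\delta$. Take
\[
G=\gamma(\delta)-\varepsilon,\qquad u=\delta+\nu r .
\]
Since $\nu\le\delta_*/(1-\delta_*)\le\delta/(1-\delta)$ and $r\le(1-\delta)/2$, we have $2\nu r\le\delta$. That is, $u\le\frac32\delta$. The function $G$ is convex because $\gamma''=-\omega'>0$, and $\partial G/\partial r=1+\omega$. So (a) holds.

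To prove (b), write $s=\delta_*$. At a point of $\mathcal K$ with $\delta=s$, \eqref{basic} gives $\varepsilon\le\varepsilon_1:=1-\sqrt{1-s^2}$. We have $\varepsilon_1\le s^2/1.84$, and so
\[
\varepsilon_1=\tfrac12s^2+\tfrac12\varepsilon_1^2\le\tfrac12s^2+\tfrac3{20}s^4 .
\]
On the other hand, $\omega\ge\frac12\nu+\frac14\nu^2$ gives
\[
\gamma(s)\ge\tfrac12s^2(1-s^3)+\tfrac1{12}s^3(1+s+s^2)^2(1-s^3).
\]
Since $1-s^3\ge0.84$ and $(1+s+s^2)^2\ge1+2s+3s^2+2s^3$, we conclude that
\[
\frac{12}{s^3}\big(\gamma(s)-\varepsilon_1\big)\ge0.84-0.12s-3.48s^2+1.68s^3 .
\]
The cubic on the right decreases on $[0,0.54]$, and its value at $0.54$ exceeds $0.02$. This proves (b).

The function $\delta^2\omega(\delta)$ is decreasing, so $\gamma(\delta)\le\omega\delta(1-\delta)$. Lemma \ref{alg2}(ii) then gives $P_0\ge rQG/(1+\omega)$, which proves (c).

It remains to prove (d). We have $r\nabla_lr=\sum_{j\ge2}\mu_jT_{jjl}$. By the Cauchy--Schwarz inequality, $(\nabla_1r)^2\le Y$ and $\sum_{l\ge2}(\nabla_lr)^2\le W$. From $Q=x^2+r^2$, $u=x-(1-\nu)r$ and \eqref{main}, we get
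\begin{align*}
r\big(\Delta r+(1-\nu)\Delta x\big)
&=\tfrac12\Delta Q-u\Delta x-|\nabla x|^2-|\nabla r|^2\\
&\ge\theta P+Y-(\nabla_1r)^2-\frac{2\nu r}\delta(X+Y)\\
&\ge\theta P-\frac{2\nu r}\delta\big(X+(\nabla_1r)^2\big).
\end{align*}
The last step uses $2\nu r\le\delta$. Put $Z=\nabla r+(1-\nu)\nabla x$, so that $\nabla G=(1+\omega)Z$. Then
\[
(2-\nu)\nabla x=Z+\nabla\delta,\qquad(2-\nu)\nabla r=Z-(1-\nu)\nabla\delta .
\]
The sum $X+(\nabla_1r)^2$ contains exactly one derivative in each direction $e_l$. As $2-\nu=2/(1+\omega)$, it follows that
\[
X+(\nabla_1r)^2\le\tfrac14(1+\omega)^2\big(|\nabla\delta|+|Z|\big)^2 .
\]
Therefore
\begin{align*}
\Delta G&=(1+\omega)\big(\Delta r+(1-\nu)\Delta x\big)-\omega'|\nabla\delta|^2\\
&\ge\frac{(1+\omega)\theta}r\,P+\frac{\omega(1+\omega)}\delta\Big(2|\nabla\delta|^2-(1+\omega)\big(|\nabla\delta|+|Z|\big)^2\Big).
\end{align*}
Since $1+\omega\le1.99$ and $\delta\ge\delta_*$, the last term is at least $-C|\nabla G|^2$ for a constant $C$.
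\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
If $\delta_*=1$, then $Q\equiv1$. The bounds $nv\le z\le z^*$ in the proof of Lemma \ref{alg1} then coincide, so $m\equiv1$ and $S\equiv S_1$.

Suppose that $\delta_*<1$. Take $G$ and $u$ from Lemma \ref{test}, and let $G_0=\sup_MG>0$. Choose a smooth nondecreasing function $\chi$ which vanishes on $(-\infty,G_0/3]$ and equals the identity on $[2G_0/3,\infty)$. Since $G=0$ wherever $r=0$, the function $\chi(G)$ is smooth on $M$. Apply the Omori--Yau principle to it, and pass to a subsequence along which the eigenvalues converge to some $\mu^\infty\in\mathcal K$.

At $\mu^\infty$ we have $G=G_0$, hence $r>0$. Moreover $P\le0$ by (d), and $P_0>0$ by (c). By Lemma \ref{alg1}, the point $\mu^\infty$ has $S=S_1$ and $\mu_2^\infty=\dots=\mu_n^\infty$. Denote its values of $x$, $r$, $Q$ by $x_\infty$, $r_\infty$, $Q_\infty$. Then
\[
r_\infty=\frac{1-x_\infty}{\sqrt{n-1}},\qquad
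x_\infty=\frac1n+\sqrt{\frac{n-1}n\Big(Q_\infty-\frac1n\Big)} .
\]

Now take any point of $M$. There $Q\le Q_\infty$, by Theorem \ref{thmA}. The Cauchy--Schwarz inequality gives
\[
x\le\frac1n+\sqrt{\frac{n-1}n\Big(Q-\frac1n\Big)}\le x_\infty,\qquad r\ge\frac{1-x}{\sqrt{n-1}} .
\]
So $1-x=t(1-x_\infty)$ with $t\ge1$, and $r\ge tr_\infty$. The point $(x,tr_\infty)$ lies in $\mathcal D$, on the ray from $(1,0)$ through $(x_\infty,r_\infty)$. By (a) and the convexity of $G$,
\[
G_0\ge G(x,r)\ge G(x,tr_\infty)\ge tG_0 .
\]
Hence $t=1$ and $r=r_\infty$. Thus $Q=Q_\infty$ and $S=S_1$ at every point.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of part {\rm(i)}]
If $\inf S>S_2$, then $\inf Q>\frac12$ by \eqref{infQ}. By \eqref{basic}, $\delta^2\ge2Q-1$, so $\delta_*>0$. Theorems \ref{key} and \ref{thmA} complete the proof.
\end{proof}

We turn to part (ii). Every surface satisfies $S\ge\tau^2/2$, which gives one implication. For the other, rescale so that $\tau=1$ and remove the flat factor given by Theorem \ref{thmB}. This changes neither $\tau$ nor $S$. So it suffices to derive a contradiction from the assumption
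\begin{equation}\label{hyp}
c=0,\qquad n\ge3,\qquad \tr h=1,\qquad h>0,\qquad S\ge\tfrac12 .
\end{equation}

Under \eqref{hyp} we have $T=h$. Put
\[
d=\lambda_1-\lambda_2,\qquad \xi=\lambda_3+\dots+\lambda_n>0 .
\]
Since $\lambda_1\ge S\ge\frac12$, we have $d\ge\xi>0$. Since $1\le2S\le(1-\xi)^2+d^2+2\xi^2$, we also have
\begin{equation}\label{xid}
\xi\le d^2\qquad\text{wherever }d\le\tfrac13 .
\end{equation}
As $S<1=S_1$, Theorem \ref{key} gives $\inf\delta=0$. When $\delta\to0$, \eqref{basic} shows that $x,r\to\frac12$, and $r^2/(1-x)\le\lambda_2\le r$ shows that $\lambda_2\to\frac12$. Hence
\begin{equation}\label{infd}
\inf d=0 .
\end{equation}

We shall take pointed limits of $M$. The hypersurface is an entire graph with nonpositive sectional curvature, so its injectivity radius is infinite. Since $h$ is bounded, $M$ is a uniformly spacelike graph over a disc of fixed radius in each of its tangent spaces. Interior elliptic estimates then bound all covariant derivatives of $h$. Consequently, for any points $p_j$, a subsequence of $(M,p_j)$ converges smoothly, together with $h$, to a pointed complete spacelike hypersurface $(M_\infty,o)$ of $\mathbb R^{n+1}_1$ with $\tr h=1$. We use the embeddings given by this convergence to regard the metrics and second fundamental forms of the sequence as tensors on compact subsets of $M_\infty$.

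\begin{lemma}\label{limit}
Assume \eqref{hyp}. If $d(p_j)\to0$, then $M_\infty=\mathbb H^2(-\frac14)\times\mathbb R^{n-2}$.
\end{lemma}

\begin{proof}
The principal curvatures at $o$ are $\frac12,\frac12,0,\dots,0$. By Theorem \ref{thmB}, $M_\infty=\Sigma\times\mathbb R^{n-2}$, where $\Sigma$ is a strictly convex surface with an umbilic at $o$. The Hopf differential of $\Sigma$ is holomorphic. So either $\Sigma$ is totally umbilical, as claimed, or $o$ is an isolated umbilic at which the principal line fields have nonzero index.

In the second case, take a small closed disc $D\subset\Sigma$ around $o$ that contains no other umbilic. For large $j$, the first two eigenspaces of $h$ on $M$ span a plane field along $D$, and these plane fields converge to $TD$. Since $d>0$ on $M$, the first eigenspace projects to a continuous line field on all of $D$. On $\partial D$ these line fields converge to a principal line field of $\Sigma$. Its index is therefore zero, a contradiction.
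\end{proof}

Let $A=10n$, and let $\bar\xi(p)>0$ be the minimum of $\xi$ on the closed ball of radius $A+1$ around $p$. The next lemma applies a weak Harnack inequality to the small eigenvalues, an idea used for constant rank theorems by Sz\'ekelyhidi and Weinkove \cite{SW}.

\begin{lemma}\label{step}
Assume \eqref{hyp}. There is $d_0\in(0,\frac13]$ such that for every $p\in M$ with $d(p)\le d_0$ there is $p'\in M$ with
\[
d(p')\le d(p),\qquad \frac{\bar\xi(p')}{d(p')^2}\ge2\,\frac{\bar\xi(p)}{d(p)^2}.
\]
\end{lemma}

\begin{proof}
It suffices to take a convergent pointed sequence with $d(p_j)\to0$ and to find $p'$ for $p=p_j$ when $j$ is large. By Lemma \ref{limit} the limit is $\mathbb H^2(-\frac14)\times\mathbb R^{n-2}$. Let $\rho$ be the distance to the base point in the first factor, let $y$ be the coordinate in the second, and let $\sigma=(\rho^2+|y|^2)^{1/2}$. Fix $R=3A+20$ and work on $\{\sigma\le R+A+4\}$. There $\lambda_1,\lambda_2\to\frac12$ and $\xi\to0$ uniformly. For large $j$, the functions $d$ and $\xi$ are smooth and positive on this set, and all derivatives of $\xi$ are bounded independently of $j$. All constants below are independent of $j$.

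\emph{Step 1: derivatives of $\xi$.} By \eqref{simons} and \eqref{eigen},
\[
\Delta\xi=S\xi-\sum_{l\ge3}\lambda_l^2-2\sum_{a\le2,\ l\ge3}\ \sum_i\frac{h_{ali}^2}{\lambda_a-\lambda_l}.
\]
So, for large $j$,
\begin{equation}\label{super}
\Delta\xi\le\tfrac34\xi,\qquad
N:=\sum_{a\le2,\ l\ge3}\ \sum_ih_{ali}^2\le\xi+|\Delta\xi| .
\end{equation}
The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along chains of balls, gives
\[
\int_{\{\sigma\le R+1\}}\xi\le C\min_{\{\sigma\le R\}}\xi .
\]
Interpolating between $L^1$ and a sufficiently high $C^k$ norm, we find
\[
\|\xi\|_{C^2(\{\sigma\le R\})}\le C\Big(\min_{\{\sigma\le R\}}\xi\Big)^{3/4}.
\]
By \eqref{xid} and \eqref{super}, it follows that
\begin{equation}\label{small}
|\nabla\xi|+|\nabla^2\xi|+N\le Cd^{3/2}\qquad\text{at each point of }\{\sigma\le R\}.
\end{equation}

\emph{Step 2: $d$ decays quickly.} Let $\Delta'$ be the trace of the Hessian over the plane spanned by $e_1$ and $e_2$, and let $\nabla'$ be the component of the gradient in this plane. For $a=1,2$, formulas \eqref{eigen} and \eqref{small} give
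\begin{align*}
\nabla^2\lambda_1(e_a,e_a)&=h_{11aa}+2h_{12a}^2/d+O(d^{3/2}),\\
\nabla^2\lambda_2(e_a,e_a)&=h_{22aa}-2h_{12a}^2/d+O(d^{3/2}).
\end{align*}
Adding these and using $\lambda_1+\lambda_2=1-\xi$, we get $h_{11aa}+h_{22aa}=O(d^{3/2})$. Hence, by \eqref{ricci},
\[
\sum_{a\le2}(h_{11aa}-h_{22aa})=2(h_{1122}-h_{2211})+O(d^{3/2})=-2\lambda_1\lambda_2d+O(d^{3/2}).
\]
The Codazzi equation gives $2h_{121}=\nabla_2(d-\xi)$ and $2h_{122}=-\nabla_1(d+\xi)$. So
\[
4\sum_{a\le2}h_{12a}^2=|\nabla'd|^2+O(d^{3/2}|\nabla d|+d^3).
\]
Combining these relations, we obtain
\begin{equation}\label{logd}
\Delta'\log d=-2\lambda_1\lambda_2+O\big(d^{1/2}(1+|\nabla\log d|)\big)\qquad\text{on }\{\sigma\le R\}.
\end{equation}

Let $f=\frac{18}5\log\cosh(\rho/4)+|y|^2$. Its Laplacian in the factor $\mathbb H^2(-\frac14)$ is $\frac9{20}$, so $\Delta'f\to\frac9{20}$ uniformly. Suppose that $\log d+f$ has an interior minimum on $\{\sigma\le R\}$. At that point $|\nabla\log d|=|\nabla f|\le C$, and \eqref{logd} gives
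\[
0\le\Delta'(\log d+f)=-\tfrac12+\tfrac9{20}+o(1).
\]
This is false for large $j$. So the minimum is attained at a point $p'$ with $\sigma=R$. Since $f(p)=0$ and $f\ge\frac9{10}\sigma-3$, we conclude that
\begin{equation}\label{ddecay}
d(p')\le e^{3-9R/10}\,d(p).
\end{equation}

\emph{Step 3: $\xi$ decays slowly.} In the limit metric,
\[
\Delta\sigma^2=2(n-1)+\rho\coth(\rho/2)\le2n+\sigma ,
\]
and hence $\Delta\sigma\le\frac12+\frac{n-1}\sigma$. For $\sigma\ge A$ this gives $\Delta e^{-5\sigma/4}\ge\frac{13}{16}e^{-5\sigma/4}$. Put
\[
w=e^{-5\sigma/4}-e^{-5(R+A+3)/4}.
\]
For large $j$ we then have $\Delta w\ge\frac34w$ on $\{A\le\sigma\le R+A+3\}$, in the metric of $M$. On $\{\sigma\le A\}$ we have $\xi\ge\bar\xi(p)\ge\bar\xi(p)w$, and $w$ vanishes on the outer boundary. By \eqref{super} and the maximum principle, $\xi\ge\bar\xi(p)w$ on $\{\sigma\le R+A+3\}$. For large $j$, the ball of radius $A+1$ around $p'$ lies in $\{\sigma\le R+A+2\}$. Therefore
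\begin{equation}\label{xdecay}
\bar\xi(p')\ge\tfrac12e^{-5(R+A+2)/4}\,\bar\xi(p).
\end{equation}

By \eqref{ddecay} we have $d(p')\le d(p)$. By \eqref{ddecay} and \eqref{xdecay}, the ratio $\bar\xi/d^2$ is multiplied by at least
\[
\tfrac12\exp\Big(\tfrac{11}{20}R-\tfrac54A-\tfrac{17}2\Big)=\tfrac12\exp\Big(\tfrac25A+\tfrac52\Big)>2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
Assume \eqref{hyp}. By \eqref{infd} there is a point with $d\le d_0$. Applying Lemma \ref{step} repeatedly, we find points where $d\le\frac13$ and $\xi/d^2\ge\bar\xi/d^2$ is arbitrarily large. This contradicts \eqref{xid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion is part (ii). If $S$ is constant and greater than $S_2$, apply part (i). If $S\equiv S_2$, the surface $\Sigma$ in part (ii) is totally umbilical.
\end{proof}

\section{The remaining intervals}

The examples of Theorem \ref{thmC} are small deformations of a hyperboloid, of the kind studied by Andersson \cite{An}. Such deformations come from trace-free Codazzi tensors on closed hyperbolic manifolds. The existence of nonzero tensors of this kind is due to Lafontaine \cite{La}; see also Johnson and Millson \cite{JM}. We need one without zeros.

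\begin{lemma}\label{codazzi}
For every $q\ge3$ there is a closed hyperbolic $q$-manifold with a nowhere vanishing trace-free Codazzi tensor.
\end{lemma}

\begin{proof}
By Millson \cite{Mi}, there is a closed oriented arithmetic hyperbolic manifold $N=\mathbb H^q/\Gamma$ that contains a closed, connected, embedded, two-sided totally geodesic hypersurface $F$. For any function $v$, the tensor $Dv=\nabla^2v-vI$ is Codazzi.

We first recall how to obtain a nonzero trace-free Codazzi tensor. Let $s$ be the signed distance on a collar of $F$. Then $D\sinh s=0$. Choose a smooth function $f(s)$ that equals $0$ near $F$ and on its negative side, and equals $\sinh s$ near the positive end of the collar. The tensor $Df$ extends by zero to a Codazzi tensor $\psi_0$ on $N$. Solve $\Delta v-qv=\tr\psi_0$, and put $\psi=\psi_0-Dv$. This tensor is trace-free and Codazzi.

Suppose that $\psi=0$. Then $\ell=v-f$ satisfies $D\ell=0$ on the collar. On $F$ this gives $\Delta_F\ell=(q-1)\ell$, so $\ell|_F=0$. Hence $\ell=\kappa\sinh s$ for a constant $\kappa$. Let $\tilde v=\ell+\max\{\sinh s,0\}$ on the collar and $\tilde v=v$ elsewhere. This function is continuous, vanishes on $F$, and satisfies $\Delta\tilde v=q\tilde v$ off $F$. By the maximum principle $\tilde v=0$, so $\kappa=\kappa+1=0$. This is absurd, and thus $\psi\ne0$.

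Lift $\psi$ to $\mathbb H^q$. The representation of $SO(q)$ on trace-free symmetric tensors is irreducible. So the translates of $\psi$ by orientation-preserving isometries span the space of these tensors at each point. The commensurator of $\Gamma$ is dense \cite{Bo}. Hence finitely many translates by its elements already span this space at each point of a compact fundamental domain. Each of them is invariant under a subgroup of finite index in $\Gamma$, and so has a finite $\Gamma$-orbit.

The union of these orbits spans a finite-dimensional space $E$ of trace-free Codazzi tensors on a finite cover $N'$ of $N$, and evaluation is surjective at each point of $N'$. Thus $\{(p,\psi')\in N'\times E:\psi'(p)=0\}$ is a manifold of dimension
\[
q+\dim E-\big(\tfrac12q(q+1)-1\big)<\dim E .
\]
Its projection to $E$ has measure zero, so almost every element of $E$ has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
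Let $q=k+1$, and let $\psi$ be a tensor given by Lemma \ref{codazzi} on a closed hyperbolic $q$-manifold. Consider the equation
\[
\tr B^{-1}=q,\qquad B=I+t\psi+Dv .
\]
Its linearization in $v$ at $(t,v)=(0,0)$ is $-(\Delta-q)$, which is invertible on H\"older spaces. So for small $t$ there is a smooth solution $v_t$. Since $\tr\psi=0$, we have $\|v_t\|_{C^2}=O(t^2)$.

Lift $B$ to the hyperboloid $\mathbb H^q\subset\mathbb R^{q+1}_1$ and regard it as an $\mathbb R^{q+1}_1$-valued one-form. This form is closed, because $B$ is symmetric and Codazzi. So it is the differential of a spacelike immersion of $\mathbb H^q$, whose unit normal at $p$ is $p$. The induced metric $\langle B\,\cdot\,,B\,\cdot\,\rangle$ is complete, and the shape operator is $B^{-1}$. Hence $\tau=q$ and
\[
S=q+|B^{-1}-I|^2=\frac{\tau^2}q+t^2|\psi|^2+O(t^3)
\]
uniformly. As $\min|\psi|>0$, it remains to take $t\neq0$ small, rescale, and multiply by $\mathbb R^{n-q}$.
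\end{proof}

Our arguments leave the following cases open. Part (ii) of the Main Theorem uses the splitting theorem, which is special to Minkowski space. The whole proof uses $H\ne0$; for maximal hypersurfaces in anti-de Sitter space all the cylinders have the same value $S=-nc$.

\begin{problem}
Classify the complete spacelike hypersurfaces with constant mean curvature $H\ne0$ in anti-de Sitter space that satisfy $\inf S=S_2$.
\end{problem}

\begin{problem}
Let $M$ be a complete spacelike hypersurface in $\mathbb M^{n+1}_1(c)$, $c\le0$, with constant mean curvature and constant scalar curvature. Suppose that $H=0$ or $S<S_2$. Must $M$ be totally umbilical or a hyperbolic cylinder?
\end{problem}

\end{document}
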